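# Higher symmetries and recursion operators of the generalized Hunter–Saxton and Calogero equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all local symmetries and local recursion operators of the Calogero equation $u_{tx}=u\,u_{xx}+F(u_x)$ with analytic $F$. For the generalized Hunter–Saxton equation, $F=u_x^2/(\alpha+2)$, the known algebra $\mathfrak{gl}(\alpha+3)$ and the contact symmetries span the whole symmetry algebra if and only if $\alpha\notin\{-1,0,1,2,\dots\}$. For general $F$, symmetries beyond those common to the whole family exist exactly when an explicit kernel solves an ordinary differential equation of Laplace or generalized hypergeometric type. We list all polynomials $F$ for which this happens: those of degree at most two, the cubics with a triple root or with three distinct commensurably spaced roots, and two exceptional families of quartics.

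## 1 Introduction

The generalized Hunter–Saxton equation
$$u_{tx}=u\,u_{xx}+\frac{1}{\alpha+2}\,u_x^2,\qquad \alpha\neq-2, \tag{1}$$
becomes at $\alpha=0$ the model of orientation waves in nematic liquid crystals due to Hunter and Saxton [8]. It belongs to the family
$$u_{tx}=u\,u_{xx}+F(u_x), \tag{2}$$
which was solved by quadratures by Calogero [3] and, through a reciprocal transformation, by Pavlov [15]. Morozov [11] linearized (1) by a contact transformation. For $\alpha=0$, Wang [19] found several hierarchies of higher symmetries and local recursion operators, and Tian and Liu [18] explained their origin.

The closest work to ours is Morozov's paper [12]. It shows that the contact symmetries of (1) contain an Abelian ideal $\mathfrak a_\infty$ of symmetries of the form $U(t,u_x)$, and it constructs three recursion operators $\mathcal R_0,\mathcal R_1,\mathcal R_2$ of first order. Its main theorem states that these operators generate from the symmetry $x\,u_x-u$ a Lie algebra $\mathfrak s_\infty$ isomorphic to Feigin's algebra $\mathfrak{gl}(\alpha+3)$, see [5, 17]. Remarks 2 and 4 of [12] leave open whether other higher symmetries or local recursion operators exist when $\alpha\ne0$. Complete descriptions of symmetries are available for some linear and linearizable equations, such as the Klein–Gordon, heat and Burgers equations [14, 9, 16]. We know of none for (1) or (2).

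In this paper we answer both questions for every $\alpha$, and we solve the same problems for the whole family (2). In Sections 3 and 4 we express the recursion operators and symmetries through an associative algebra $\mathcal A$ attached to a kernel $K$ built from $F$. In Section 5 we find all kernels for which this algebra is larger than the generic one, and we give its generators and a basis under a nonresonance condition. In Section 6 we prove that the lists of [12] are complete precisely when $\alpha\notin\{-1,0,1,2,\dots\}$, and we supply what is missing for the other values. Section 7 classifies the polynomials $F$ that admit additional symmetries. Section 8 treats cosymmetries and gives an obstruction to local Poisson structures, another topic raised in [12].

The algebra $\mathcal A$ is defined in the same way as the Fourier algebra of a bispectral function [1, 4]. The related problem of second-order operators commuting with a finite convolution is studied in [6]. We use these ideas but no results of those papers.

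## 2 Preliminaries

We use the language of [10]. Let $F$ be real analytic and let $\mathcal E$ be the infinite prolongation of (2). All statements are local, near a point where $F(u_x)\,u_{xx}\neq0$. Functions on $\mathcal E$ are smooth and depend on finitely many coordinates.

A *symmetry* is a function $\varphi$ on $\mathcal E$ with $\ell_{\mathcal E}(\varphi)=0$, where
$$\ell_{\mathcal E}=D_tD_x-u\,D_x^2-F_{u_x}D_x-u_{xx}.$$
Symmetries form a Lie algebra $\mathrm{Sym}(\mathcal E)$ under the bracket $\{\varphi_1,\varphi_2\}=\mathbf E_{\varphi_1}(\varphi_2)-\mathbf E_{\varphi_2}(\varphi_1)$, where $\mathbf E_\varphi$ is the evolutionary vector field.

A *local recursion operator* is a differential operator $\mathcal R$ in total derivatives such that $\ell_{\mathcal E}\circ\mathcal R=\mathcal S\circ\ell_{\mathcal E}$ for some operator $\mathcal S$. It is taken modulo left multiples of $\ell_{\mathcal E}$. Equivalently, it is a solution of the linearized equation on the tangent covering $\mathcal{TE}$ that is linear in the fibre coordinates.

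We pass to characteristic coordinates, which underlie the solution formulae of [3, 11, 15]. Put
$$p=u_x,\qquad s=\int\frac{dp}{F(p)},\qquad K=\exp\Big(-\int\frac{p\,dp}{F(p)}\Big). \tag{3}$$
We regard $p$ and the *kernel* $K$ as functions of $s$, so that $p'=F(p)$ and $K'=-pK$. Define
$$y=t-s,\qquad f=-\frac{F}{K\,u_{xx}},\qquad \nabla_t=D_t-u\,D_x,\qquad \nabla_y=-\frac{F}{u_{xx}}\,D_x .$$
On $\mathcal E$ we have $\nabla_tp=F$ and $\nabla_tu_{xx}=(F_p+p)\,u_{xx}$. Hence
$$\nabla_tt=\nabla_yy=1,\qquad \nabla_ty=\nabla_yt=0,\qquad \nabla_tf=0,\qquad \nabla_yx=Kf .$$
In particular $\nabla_t$ and $\nabla_y$ commute.

The functions $t$, $y$, $x_k=\nabla_t^kx$, $f_k=\nabla_y^kf$, $k\ge0$, are coordinates on $\mathcal E$. Indeed, they are related to the usual coordinates by a triangular change, in which $y$ replaces $u_x$, $f_k$ replaces $D_x^{k+2}u$, and $x_{k+1}$ replaces $D_t^ku$. With $K=K(t-y)$ we get
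$$\nabla_t=\partial_t+\sum_k x_{k+1}\partial_{x_k},\qquad 
\nabla_y=\partial_y+\sum_k f_{k+1}\partial_{f_k}+f_0\sum_k K^{(k)}\partial_{x_k}. \tag{4}$$

The next statement is a Laplace transformation of the linearized equation.

**Lemma 1.** *On $\mathcal E$ and on its coverings, the formulae*
$$\Phi=-u_{xx}^{-1}D_x\varphi,\qquad \varphi=-(\nabla_t+u_x)\,\Phi \tag{5}$$
*give mutually inverse maps between solutions of $\ell_{\mathcal E}(\varphi)=0$ and solutions of*
$$\nabla_t\big(K^{-1}\nabla_y\Phi\big)=0. \tag{6}$$

*Proof.* We have the operator identities
$$\ell_{\mathcal E}=u_{xx}\big((\nabla_t+u_x)\circ u_{xx}^{-1}D_x-1\big),\qquad 
D_x\circ(\nabla_t+u_x)=\nabla_tD_x+u_{xx}. \tag{7}$$
By the first, eliminating $\Phi$ from (5) gives $\ell_{\mathcal E}(\varphi)=0$. By the second, eliminating $\varphi$ gives $\nabla_tD_x\Phi=0$. This is (6), because $K^{-1}\nabla_y=fD_x$ and $\nabla_tf=0$. ∎

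From now on we represent symmetries and recursion operators in terms of $\Phi$. For example, $\varphi=x\,u_x-u$ corresponds to $\Phi=-x$.

The field $\hat{\mathbf E}_\Phi=\mathbf E_\varphi+\Phi D_x$ annihilates $t$ and $y$ and sends $x$ to $\Phi$. It is the only field that annihilates $t,y$ and differs from $\mathbf E_\varphi$ by total derivatives. Consequently it commutes with $\nabla_t$ and $\nabla_y$, and the bracket of symmetries becomes $\hat{\mathbf E}_{\Phi_1}(\Phi_2)-\hat{\mathbf E}_{\Phi_2}(\Phi_1)$.

As fibre coordinates on $\mathcal{TE}$ we take $\xi_k=\nabla_t^k\Phi$ and $\eta_k=\nabla_y^k(K^{-1}\nabla_y\Phi)$. They satisfy
$$\nabla_t\xi_k=\xi_{k+1},\qquad\nabla_y\xi_k=K^{(k)}\eta_0,\qquad\nabla_t\eta_k=0,\qquad\nabla_y\eta_k=\eta_{k+1}.$$
The linearization $\Lambda=\sum_k(\xi_k\partial_{x_k}+\eta_k\partial_{f_k})$ maps functions on $\mathcal E$ to functions on $\mathcal{TE}$ and commutes with $\nabla_t$ and $\nabla_y$.

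We call $K$ *degenerate* if it is a quasi-polynomial, that is, a solution of a linear differential equation with constant coefficients. Otherwise $K$ is *nondegenerate*. In that case its derivatives are linearly independent on every interval, by analyticity.

**Lemma 2.** (i) *A function on $\mathcal{TE}$ annihilated by $\nabla_t$ depends only on $y$, $f_k$, $\eta_k$.*

(ii) *If $K$ is nondegenerate, a function on $\mathcal E$ annihilated by $\nabla_y$ depends only on $t$.*

*Proof.* (i) If the function depended on $x_k$ or $\xi_k$ with $k$ maximal, its derivative would depend on $x_{k+1}$ or $\xi_{k+1}$. Once these variables are excluded, $\nabla_t$ acts as $\partial_t$.

(ii) In the same way $\nabla_yX=0$ implies that $X$ does not depend on the $f_k$. Splitting with respect to $f_0$ gives $X_y=0$ and $\sum_kK^{(k)}(t-y)\,X_{x_k}=0$. Varying $y$, we obtain $X_{x_k}=0$. ∎

## 3 Recursion operators

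Consider ordinary differential operators $A=\sum A_k(t)\,\partial_t^k$ and $B=\sum B_k(y)\,\partial_y^k$ with smooth coefficients such that
$$A\,K(t-y)=B\,K(t-y). \tag{8}$$
When they act on functions on $\mathcal E$ or $\mathcal{TE}$, we replace $\partial_t,\partial_y$ by $\nabla_t,\nabla_y$. Lagrange's identity reads
$$\nabla_y\,C_B(\eta)=K\,B^*(\eta)-\eta\,B(K),\qquad 
C_B(\eta)=\sum_{k\ge1}\sum_{i+j=k-1}(-1)^{j+1}\,\partial_y^i(K)\,\nabla_y^j(B_k\eta), \tag{9}$$
where $B^*$ is the formal adjoint of $B$. Put
$$\mathcal R_{A,B}=A+C_B\circ K^{-1}\nabla_y. \tag{10}$$
Since $\nabla_y(A\xi_0)=A(K)\,\eta_0$, equations (8) and (9) give
$$K^{-1}\nabla_y(\mathcal R_{A,B}\,\xi_0)=B^*(\eta_0). \tag{11}$$
The right-hand side is annihilated by $\nabla_t$, so $\mathcal R_{A,B}$ is a recursion operator. The pair $(\partial_t,-\partial_y)$ satisfies (8) for every $K$ and yields $\nabla_t+\nabla_y$.

Let $K$ be nondegenerate. Then $A$ determines $B$, and we write $\mathcal R_A$ for $\mathcal R_{A,B}$. Denote by $\mathcal A$ the set of all $A$ for which (8) holds with some $B$.

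**Theorem 1.** *If $K$ is nondegenerate, then $\mathcal A$ is an associative algebra, and $A\mapsto\mathcal R_A$ is an isomorphism of $\mathcal A$ onto the algebra of all local recursion operators of* (2).

*Proof.* Let $\Theta=\sum X_k\xi_k+\sum Z_k\eta_k$ solve (6), where $X_k,Z_k$ are functions on $\mathcal E$. By Lemma 2(i),
$$\nabla_y\Theta=K\,G(\eta_0),\qquad G=\sum_k G_k(y,f_0,f_1,\dots)\,\nabla_y^k .$$
The coefficient of $\xi_k$ gives $\nabla_yX_k=0$, so $X_k=A_k(t)$ by Lemma 2(ii). With $A=\sum A_k\partial_t^k$, what remains is
$$A(K)\,\eta_0+\nabla_y\sum Z_k\eta_k=K\,G(\eta_0).$$
The Euler operator $\delta_\eta=\sum(-\nabla_y)^k\partial_{\eta_k}$ annihilates the second term, whence $A(K)=G^*(K)$.

Write $G^*=\sum B_k\nabla_y^k$, where the $B_k$ depend on $y,f_0,f_1,\dots$. Differentiate $A(K)=G^*(K)$ with respect to $f_j$ and vary $t$. Nondegeneracy gives $\partial_{f_j}B_k=0$. Thus $B=G^*$ satisfies (8).

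By (11), $\Theta-\mathcal R_A\xi_0$ is annihilated by $\nabla_y$. It has the form $\sum\tilde Z_k\eta_k$, and inspection of the highest $\eta_k$ shows that it vanishes.

Finally, the terms of $\mathcal R_{A_1}\mathcal R_{A_2}\xi_0$ that contain the $\xi_k$ are $A_1A_2\xi_0$. Hence $A_1A_2\in\mathcal A$ and $\mathcal R_{A_1}\mathcal R_{A_2}=\mathcal R_{A_1A_2}$. ∎

## 4 Higher symmetries

For any $F$, let $\mathfrak a_\infty$ be the space of symmetries that depend on $t$ and $u_x$ only. By (6) they are given by
$$\Phi=g(t)+\int K(t-y)\,h(y)\,dy$$
with arbitrary $g$ and $h$. Those with $h=0$ form the subspace $\mathfrak b_\infty$ of symmetries $\varphi=g\,u_x+g_t$.

For $A\in\mathcal A$ let $\phi_A$ be the symmetry with $\Phi=-\mathcal R_Ax$, that is, the image of $x\,u_x-u$ under $\mathcal R_A$.

**Theorem 2.** *If $K$ is nondegenerate, then $\mathrm{Sym}(\mathcal E)\cong\mathcal A\ltimes\mathfrak a_\infty$. Every symmetry is uniquely $\phi_A+U$ with $A\in\mathcal A$, $U\in\mathfrak a_\infty$, and*
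$$\{\phi_{A_1},\phi_{A_2}\}=\phi_{[A_1,A_2]},\qquad\{\phi_A,U\}=\mathcal R_A(U),\qquad\{U_1,U_2\}=0 .$$

*Proof.* If $\Phi$ solves (6), so does $\Lambda\Phi$. By Theorem 1, $\Lambda\Phi=-\mathcal R_A\xi_0=-\Lambda(\mathcal R_Ax)$ for a unique $A$. Hence $\Phi+\mathcal R_Ax$ depends on $t$ and $y$ only. The coefficients of $\mathcal R_A$ also depend on $t$ and $y$ only, so $\hat{\mathbf E}_\Phi(\mathcal R_Ax)=\mathcal R_A\Phi$. This gives the brackets. ∎

Now let $K$ be degenerate. Then (2) is Darboux integrable, and the answer has the form familiar from equations of Liouville type [20].

Let $r$ be the monic polynomial of least degree $n$ with $r(\partial_s)K=0$. Then
$$K(t-y)=\sum_{i=1}^ne_i(t)\,\chi_i(y),$$
where the $e_i$ and the $\chi_i$ are bases of $\ker r(\partial_t)$ and $\ker r(-\partial_y)$. Put $I_k=\nabla_t^k\,r(\nabla_t)\,x$, so that $\nabla_yI_k=0$. Put $\mathcal M=C_B$ for $B=r(-\partial_y)$, so that $\nabla_y\mathcal M(Q)=K\,r(\nabla_y)Q$ by (9).

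For a constant $n\times n$ matrix $c$, let $A^c$ and $B^c$ be the operators of order less than $n$ with $A^ce_i=\sum_jc_{ji}e_j$ and $B^c\chi_j=\sum_ic_{ji}\chi_i$. They satisfy (8). Write $\mathcal R^c=\mathcal R_{A^c,B^c}$.

**Proposition 1.** *If $K$ is degenerate, the symmetries of* (2) *are exactly*
$$\Phi=H(t,I_0,I_1,\dots)+\mathcal M\big(Q(y,f_0,f_1,\dots)\big)+\mathcal R^c x, \tag{12}$$
*and the local recursion operators are exactly*
$$\sum_kH_k(t,I_0,\dots)\,\nabla_t^k\,r(\nabla_t)+\mathcal M\circ\sum_kQ_k(y,f_0,\dots)\,\nabla_y^k\circ K^{-1}\nabla_y+\mathcal R^c .$$
*Here $H,Q,H_k,Q_k$ and $c$ are arbitrary.*

*Proof.* These expressions solve (6) by the formulae above. For the converse, define $Y_1,\dots,Y_n$ by $x_k=\sum_ie_i^{(k)}Y_i$ for $k<n$. Then $t,y,Y_i,I_k,f_k$ are coordinates and $\nabla_yY_i=\chi_if_0$. As in Lemma 2, the kernel of $\nabla_y$ consists of the functions of $t$ and the $I_k$.

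Let $\Phi$ be a symmetry, so that $\nabla_y\Phi=K\,G(y,f_0,\dots)$. Since $\partial_{Y_i}$ commutes with $\nabla_y$, we have $\Phi=\sum h_i(t,I)\,Y_i+\Psi(t,y,I,f)$. Therefore
$$K\,G=f_0\sum h_i\chi_i+\nabla_y\Psi .$$
Applying the Euler operator $\delta_f$, we get $\sum_je_j(t)\,\delta_f(\chi_jG)=\sum_ih_i\chi_i$. Evaluation at $n$ suitable values of $t$ gives $\delta_f(\chi_jG)=\sum_ic_{ji}\chi_i$ with constant $c_{ji}$.

By (11), after subtracting $\mathcal R^cx$ we may assume $c=0$. A function with zero variational derivative is locally a total derivative [13, Th. 4.7], so $\chi_jG=\nabla_yg_j$ with $g_j=g_j(y,f_0,\dots)$. The $\chi_j$ form a basis of solutions of the equation adjoint to $r(\partial_y)v=0$. Variation of constants therefore yields $Q=\sum\tilde\chi_j(y)\,g_j$ with $r(\nabla_y)Q=G$, where the $\tilde\chi_j$ form the dual basis of $\ker r(\partial_y)$. Now $\Phi-\mathcal M(Q)$ lies in the kernel of $\nabla_y$, which proves (12).

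For a recursion operator write $\Theta=\sum h_i\,\Lambda Y_i+\sum H_k\,\Lambda I_k+\sum Z_k\eta_k$. Comparing coefficients in $\nabla_y\Theta=KG$ gives $\nabla_yh_i=\nabla_yH_k=0$. Repeat the argument with $\eta$ in place of $f$. The $g_j$ and $Q$ are now linear in the $\eta_k$. The remainder is linear in the fibre coordinates and annihilated by $\nabla_y$, so it has the form $\sum H_k(t,I)\,\Lambda I_k$. ∎

Every equation (2) admits $\mathfrak a_\infty$ and the symmetries $\Phi=(\nabla_t+\nabla_y)^kx$, $k\geq 0$. We call a symmetry *additional* if it lies outside their span. Degenerate kernels always have additional symmetries, for instance $\Phi=I_0^2$.

## 5 The algebra $\mathcal A$

In this section $K$ is nondegenerate and scalars are complex. Since $K$ is real, the real algebra consists of the elements with real coefficients.

Let $\mathcal W=\bigoplus_{\mu\in\mathbb C}e^{\mu t}\,\mathbb C[t,\partial]$ be the algebra of differential operators with quasi-polynomial coefficients. Writing $s$ for $t$, we let it act on functions of $s$. Put $N=\mathbb C[\partial]K$.

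**Lemma 3.** $\mathcal A=\{A\in\mathcal W:\ AN\subset N\}$.

*Proof.* Let (8) hold with operators of order at most $n$. Substituting $t=y+s$, we get
$$\sum_{k\le n}A_k(y+s)\,K^{(k)}(s)=\sum_{k\le n}(-1)^kB_k(y)\,K^{(k)}(s). \tag{13}$$
Away from the isolated zeros of their Wronskian, $K,\dots,K^{(n)}$ are annihilated by a monic operator of order $n+1$ in $s$. Applying it to (13) gives an identity
$$\sum_{k\le n}A_k^{(n+1)}(t)\,K^{(k)}(s)=\sum_{k,j\le n}c_{kj}(s)\,A_k^{(j)}(t).$$
Fix $n+1$ values $s_i$ for which the matrix $(K^{(k)}(s_i))$ is invertible. We obtain a linear system for the $A_k$ with constant coefficients, solved for the highest derivatives. Thus $A\in\mathcal W$.

The same values $s_i$ in (13) show that the $B_k$ are quasi-polynomials. So (13) holds for all $y$. Differentiating it $j$ times at $y=0$ gives $(\mathrm{ad}_\partial^jA)K\in N$. Since
$$A\,\partial^j=\sum_i(-1)^i\binom ji\,\partial^{j-i}\,\mathrm{ad}_\partial^iA,$$
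we conclude that $AN\subset N$.

Conversely, let $A\in\mathcal W$ preserve $N$. The operators $\mathrm{ad}_\partial^jA$ preserve $N$. They span a finite-dimensional space, which contains all translates $\sum A_k(y+s)\,\partial^k$. Hence the left-hand side of (13) stays in a finite-dimensional subspace of $N$ as $y$ varies. This defines $B$. ∎

Consider the following conditions, in which $a\ne0$ and $b$ are polynomials:
$$s\,a(\partial)K=b(\partial)K, \tag{R}$$
$$e^{\mu s}\,a(\partial)K=b(\partial)K,\qquad\mu\ne0. \tag{E}$$
Equation (R) is of Laplace type. Equation (E) is a generalized hypergeometric equation in the variable $e^{\mu s}$.

**Theorem 3.** *For a nondegenerate kernel exactly one of the following holds.*

1. *Neither* (R) *nor* (E) *is satisfied, and $\mathcal A=\mathbb C[\partial]$.*
2. *$K$ satisfies* (R), *and $\mathbb C[\partial]\subsetneq\mathcal A\subset\mathbb C[t,\partial]$.*
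3. *$K$ satisfies* (E). *The exponents occurring in* (E) *are the nonzero elements of a cyclic group $\mathbb Z\mu$, and*
$$\mathcal A=\bigoplus_{j\in\mathbb Z}e^{j\mu t}\,a_j(\partial)\,\mathbb C[\partial],$$
*where $a_j$ is the monic polynomial of least degree with $e^{j\mu s}a_j(\partial)K\in N$.*

*Proof.* For any polynomial $g(z)$ we have
$$e^{\mu t}g(\partial)=g(\partial-\mu)\,e^{\mu t},\qquad t\,g(\partial)=g(\partial)\,t-g_z(\partial). \tag{14}$$
Hence $e^{\mu t}a(\partial)$ or $t\,a(\partial)$ belongs to $\mathcal A$ if and only if it maps $K$ into $N$.

The map $\mathrm{ad}_\partial$ preserves $\mathcal A$. It is locally finite on $\mathcal W$, with generalized eigenspaces $e^{\mu t}\mathbb C[t,\partial]$. Therefore $\mathcal A=\bigoplus\mathcal A_\mu$ with $\mathcal A_\mu\subset e^{\mu t}\mathbb C[t,\partial]$. Repeated application of $\mathrm{ad}_\partial-\mu$ shows that every nonzero $\mathcal A_\mu$ contains a nonzero element $e^{\mu t}a(\partial)$.

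So $\Gamma=\{\mu:\mathcal A_\mu\ne0\}$ consists of $0$ and the exponents occurring in (E). It is closed under addition, since $\mathcal W$ has no zero divisors. It is closed under negation, since (E) implies $b\neq0$ and $e^{-\mu s}b(\partial)K\in N$. Thus $\Gamma$ is a group.

Suppose that some $\mathcal A_\mu$ contains an element of positive degree in $t$. Multiply it by a nonzero element of $\mathcal A_{-\mu}$ and apply $\mathrm{ad}_\partial$ until the degree is one. The result is $t\,a(\partial)-b(\partial)$ with $a\ne0$ and some polynomial $b$, so (R) holds.

It remains to bound $\Gamma$. Let $w\,a(\partial)K=b(\partial)K$ be a relation of order $n$, where $w=s$ or $w=e^{\mu s}$. Then $N$ spans a space of dimension at most $n$ over the field $\mathbb C(w)$. For $\lambda\in\Gamma$ there is a single polynomial $c\ne0$ such that
$$e^{j\lambda s}c(\partial)K\in N,\qquad j=0,\dots,n.$$
These $n+1$ functions are dependent over $\mathbb C(w)$, and $c(\partial)K\ne0$. So $e^{\lambda s}$ is algebraic over $\mathbb C(w)$ of degree at most $n$.

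If $w=s$, this forces $\lambda=0$. Hence (R) excludes (E). If $w=e^{\mu s}$, it forces $j\lambda\in\mathbb Z\mu$ for some $1\le j\le n$. Hence $\Gamma\subset\mathbb Z\,\mu/n!$ is cyclic. All three statements follow. ∎

A degenerate kernel satisfies (R) with $a=r$ and $b=0$. Combining the results so far, we obtain

**Corollary.** *Equation* (2) *has additional symmetries if and only if $K$ satisfies* (R) *or* (E).

Outside resonances the algebra has three explicit generators.

**Theorem 4.** (i) *Let* (E) *hold with $\mu$ a generator of $\Gamma$. Suppose that no root of $a$ is congruent to a root of $b$ modulo $\mathbb Z\mu$. Put $V_+=e^{\mu t}a(\partial)$ and $V_-=e^{-\mu t}b(\partial)$. Then the operators $\partial^i$ and $V_\pm^j\partial^i$, $i\ge0$, $j\ge1$, form a basis of $\mathcal A$.*

(ii) *Let* (R) *hold. Suppose that $b(\rho)+k\,a_z(\rho)\ne0$ for every root $\rho$ of $a(z)$ and every $k\in\mathbb Z$. Put $V=t\,a(\partial)$ and $W=t\,(V-b(\partial))$. Then the operators $\partial^iW^k$ and $\partial^iVW^k$, $i,k\ge0$, form a basis of $\mathcal A$.*

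*Proof.* (i) For $j\ge1$, formula (14) gives $V_+^j=e^{j\mu t}\hat a(\partial)$ and $V_+^jK=\hat b(\partial)K$, where
$$\hat a(z)=\prod_{i=0}^{j-1}a(z+i\mu),\qquad\hat b(z)=\prod_{i=0}^{j-1}b(z-i\mu).$$
Let $e^{j\mu s}c(\partial)K=g(\partial)K$. Computing $e^{j\mu s}\hat a(\partial)c(\partial)K$ in two ways, we find
$$c(z-j\mu)\,\hat b(z)=\hat a(z-j\mu)\,g(z).$$
The polynomials $\hat b(z)$ and $\hat a(z-j\mu)$ are coprime, so $\hat a$ divides $c$. Thus $a_j$ is proportional to $\hat a$. For negative $j$, interchange $(a,\mu)$ and $(b,-\mu)$.

(ii) We use two actions of $\mathcal A$ on $\mathbb C[z]$. In both, $\partial$ acts as multiplication by $z$. The first comes from $t\mapsto-d/dz$ and gives
$$Vg=-(ag)_z,\qquad Wg=(ag)_{zz}+(bg)_z .$$
The second comes from identifying $g$ with $g(\partial)K\in N$. By (14) it gives
$$Vg=bg-ag_z,\qquad Wg=ag_{zz}-bg_z .$$
This computation also shows that $W\in\mathcal A$.

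Put $P_{2k}=W^k$ and $P_{2k+1}=VW^k$. The term of $P_j$ of highest degree in $t$ is $t^ja(\partial)^{\lceil j/2\rceil}$, so the operators $\partial^iP_j$ are independent. For $A\in\mathcal A$, induction on the degree in $t$ gives polynomials $h\neq0$ and $h_j$ with
$$h(\partial)A=\sum_jh_j(\partial)P_j .$$
Choose $h$ of least degree. We must show that it is constant.

Suppose $h(\rho)=0$. By minimality, some $h_j(\rho)$ is nonzero. In both actions,
$$\sum_jh_j(\rho)\,(P_jg)(\rho)=0\qquad\text{for all }g. \tag{15}$$
If $a(\rho)\ne0$, then in the first action $P_j$ has order $j$ and its leading coefficient does not vanish at $\rho$. This contradicts (15).

Let $a(\rho)=0$. Then $(Vg)(\rho)=v\,g(\rho)$, where $v=-a_z(\rho)$ in the first action and $v=b(\rho)$ in the second. These two numbers are distinct. For $k\ge1$, the operator $W$ maps $(z-\rho)^k+\dots$ to a multiple of $(z-\rho)^{k-1}$ plus higher terms. In the two actions the multiples are
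$$k\big((k+1)\,a_z(\rho)+b(\rho)\big)\quad\text{and}\quad k\big((k-1)\,a_z(\rho)-b(\rho)\big),$$
and both are nonzero. So the functionals $g\mapsto(W^kg)(\rho)$ are independent in each action. Now (15) gives $h_{2k}(\rho)+v\,h_{2k+1}(\rho)=0$ for both values of $v$. Hence all $h_j(\rho)$ vanish, a contradiction. ∎

**Remark 1.** In case (i), with $\pi(z)=a(z)\,b(z+\mu)$, the generators satisfy
$$[\partial,V_\pm]=\pm\mu V_\pm,\qquad V_-V_+=\pi(\partial),\qquad V_+V_-=\pi(\partial-\mu).$$
Thus $\mathcal A$ is a generalized Weyl algebra in the sense of Bavula [2], of the kind studied by Hodges [7]. In resonant cases Lemma 3 and Theorem 3 still determine $\mathcal A$, but we do not give a closed formula for a basis in general. ⋄

**Example 1.** For $u_{tx}=u\,u_{xx}+u_x^3$ we have $s=-1/(2p^2)$ and $K=e^{1/p}$, whence $sK''=-\frac12(K'+K)$. Theorem 4(ii) applies with
$$V=t\,\partial^2,\qquad W=t^2\partial^2+\tfrac12\,t\,(\partial+1).$$
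The partner of $V$ in (8) is $B=y\,\partial_y^2+\frac12(\partial_y-1)$, and
$$\mathcal R_V=t\,\nabla_t^2+y\,\nabla_y^2+\big(\tfrac12-2\,y\,u_x\big)\nabla_y,\qquad y=t+\frac1{2u_x^2}.$$
The basis elements have distinct monomials as principal symbols. So the elements of $\mathcal A$ of order at most one are spanned by $1$ and $\partial$, and they do not generate $\mathcal A$. ⋄

## 6 The generalized Hunter–Saxton equation

Put $\nu=\alpha+2$. For equation (1) we have $s=-\nu/u_x$ and $K=|s|^\nu$. Hence $y=t+\nu/u_x$, and $f$ is proportional to $u_x^{\alpha+4}/u_{xx}$. The kernel is degenerate exactly when $\nu$ is a positive integer.

Let $E$ denote the right-hand side of (1). The operators of [12], acting on $\varphi$, are
$$\mathcal R_0=-D_t+\frac{E}{u_{xx}}D_x,\qquad 
\mathcal R_1=2tD_t-2\,\frac{tE+u_x}{u_{xx}}D_x-\alpha,$$
$$\mathcal R_2=t^2D_t-\frac{t^2E+2tu_x+\nu}{u_{xx}}D_x-\alpha t .$$
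Substitution shows that $\mathcal R_i$ maps $g\,u_x+g_t$ to the same expression with $g$ replaced by $T_ig$, where
$$T_0=-\partial,\qquad T_1=2t\,\partial-\nu,\qquad T_2=t^2\partial-\nu t .$$
The associative algebra generated by $1,T_0,T_1,T_2$, with the commutator as bracket, is $\mathfrak{gl}(\nu+1)$, see [17].

**Theorem 5.** (i) *If $\alpha\notin\{-1,0,1,2,\dots\}$, then*
$$\mathrm{Sym}(\mathcal E)=\mathfrak s_\infty\ltimes\mathfrak a_\infty,\qquad\mathfrak s_\infty\cong\mathfrak{gl}(\alpha+3),$$
*and every local recursion operator of* (1) *is a polynomial in $\mathcal R_0,\mathcal R_1,\mathcal R_2$.*

(ii) *If $\alpha\in\{-1,0,1,2,\dots\}$, both assertions of completeness fail. The symmetries are $\varphi=-(D_t-uD_x+u_x)\,\Phi$ with*
$$\Phi=H(t,x_{\nu+1},x_{\nu+2},\dots)+\sum_{j=0}^{\nu}\frac{s^j}{j!}\,\nabla_y^j\,Q(y,f_0,f_1,\dots)+\mathcal R^cx,$$
*where $H$ and $Q$ are arbitrary functions and $c$ is an arbitrary square matrix of size $\nu+1$.*

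*Proof.* (i) The kernel satisfies $sK'=\nu K$. By Theorem 3, $\mathcal A$ lies in the Weyl algebra and contains $\theta=t\,\partial$. So it is spanned by eigenvectors of $\mathrm{ad}_\theta$, that is, by elements $\partial^kq(\theta)$ and $t^kq(\theta)$ with polynomial $q$.

The space $N$ is spanned by the functions $s^{-j}K$, $j\ge0$, on which $\theta$ has eigenvalues $\nu-j$. Every $\partial^kq(\theta)$ preserves $N$. For $k\geq1$, the operator $t^kq(\theta)$ preserves $N$ if and only if $q(\nu-j)=0$ for $j=0,\dots,k-1$. Since
$$T_2^k=t^k\prod_{j=0}^{k-1}(\theta-\nu+j),$$
such an operator equals $T_2^k\,\tilde q(\theta)$. Hence $\mathcal A$ is generated by $1,T_0,T_1,T_2$.

By (10), $\mathcal R_A$ acts on $\Phi=g(t)$ as $A$. Theorem 1 therefore identifies $\mathcal R_i$ with $\mathcal R_{T_i}$. Now apply Theorems 1 and 2.

(ii) Apply Proposition 1 with $r(z)=z^{\nu+1}$. Here $I_k=x_{\nu+1+k}$, and (9) shows that $\mathcal M$ is proportional to $\sum_{j\le\nu}s^j\nabla_y^j/j!$.

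Written through $\nabla_t$ and $\nabla_y$, the operators $\mathcal R_i$ and the maps (5) have coefficients that depend on $t$ and $y$ only. So all elements of $\mathfrak s_\infty+\mathfrak a_\infty$ are affine in $x_k,f_k$, and all polynomials in the $\mathcal R_i$ preserve $\mathfrak a_\infty$. The symmetry $\Phi=x_{\nu+1}^2$ is not affine. The recursion operator $x_{\nu+1}\nabla_t^{\nu+1}$ maps $\Phi=t^{\nu+1}$ outside $\mathfrak a_\infty$. ∎

**Example 2.** For $\alpha=-1$ we have $x_2=u\,u_x-u_t$. So $(D_t-uD_x+u_x)\,H(t,u_t-u\,u_x)$ is a symmetry of $u_{tx}=u\,u_{xx}+u_x^2$ for every function $H$. ⋄

## 7 Polynomial nonlinearities

For polynomial $F$ the criterion of Section 5 can be resolved completely.

**Theorem 6.** *Let $F\neq0$ be a real polynomial of degree $d$. Equation* (2) *has additional symmetries if and only if one of the following holds.*

1. *$d\le2$.*
2. *$d=3$, and $F$ has either a triple root or three distinct roots $\rho_i\in\mathbb C$ with $(\rho_1-\rho_2)/(\rho_1-\rho_3)\in\mathbb Q$.*
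3. *$d=4$, and for some $\kappa\ne0$ and $c$,*
$$F(p)=\kappa\,(p-c)^4+\frac52\,(p-c)^2+\frac{\varepsilon}{\kappa},\qquad\varepsilon\in\Big\{1,\ \frac9{16}\Big\}.$$

We first reformulate (R) and (E). Let $d\ge3$ and $m=d-1$. Then $K^{(k)}=q_k(p)\,K$, where $q_0=1$ and $q_{k+1}=F\,dq_k/dp-p\,q_k$. Hence
$$\deg q_k=1+(k-1)\,m\qquad(k\ge1).$$
In particular $K$ is nondegenerate. Let $N_0$ be the complex span of the $q_k$, so that $N=N_0K$.

Continue $s$ and $K$ analytically to $p=\infty$. By (3) both are holomorphic there, and $\sigma=s-s(\infty)$ has a zero of order $m$. Thus $\tau=\sigma^{1/m}$ is a local coordinate, $p$ has a simple pole in $\tau$, and after rescaling
$$K=1+c_*\tau^{m-1}+\dots,\qquad c_*\ne0 .$$
For $j\in\mathbb Z/m\mathbb Z$, let $K_j$ be the part of this series whose exponents are congruent to $j$. Both $K_0$ and $K_{-1}$ are nonzero.

**Lemma 4.** *Let $d\ge3$. The kernel satisfies* (R) *or* (E) *if and only if both of the following hold:*

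(a) *$w=s$, or $w=e^{\mu s}$ for some $\mu\ne0$, is a rational function of $p$;*

(b) *$K=K_0+K_{-1}$.*

*Proof.* Let $(w\,a(\partial)-b(\partial))K=0$ be an equation of order $n$. Then $w$ is a quotient of two elements of $N_0$, which gives (a).

The coefficients of the equation are holomorphic in $\sigma$, so each $K_j$ is a solution. The leading coefficient must vanish at $\sigma=0$, since $K_{-1}$ is not holomorphic in $\sigma$. It is affine in $w$, so the zero is simple. The indicial equation therefore has the form
$$\gamma(\gamma-1)\cdots(\gamma-n+2)\,(\gamma-\gamma_0)=0$$
and has at most one non-integer root. Hence at most one $K_j$ with $j\ne0$ is nonzero. This gives (b).

Conversely, assume (a) and (b). Let $S$ be the space of germs $h_0(\sigma)+\tau^{-1}h_1(\sigma)$ with $h_0$ holomorphic and $h_1$ meromorphic. It contains $K$ and is preserved by $d/ds$ and by multiplication by $w$. In particular $N\subset S$.

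If $g$ is a nonzero polynomial with $g(p)K\in S$, then $\deg g$ is $0$ or is congruent to $1$ modulo $m$. So it equals the degree of some $q_k$, and induction on the degree gives $g\in N_0$.

Since $N_0$ is infinite-dimensional, it contains some $g\ne0$ divisible by the denominator of $w$. Then $wg$ is a polynomial and $wgK\in S$. Hence $wg\in N_0$, which is (R) or (E). ∎

*Proof of Theorem 6.* By the Corollary, we must decide when (R) or (E) holds.

**Degree at most two.** The solution $p$ of $p'=F(p)$ is a fractional linear function of $s$ or of some $e^{\mu s}$. Clearing the denominator in $K'+pK=0$ gives (R) or (E).

**Degree three.** Here $m=2$, so (b) is automatic.

If $s$ is rational, its degree is $3$ minus the number of distinct roots of $F$. It has local degree $2$ at infinity, so $F$ has a triple root. Conversely, a triple root makes $s$ rational.

The function $e^{\mu s}$ is rational if and only if $\mu\,dp/F$ has simple poles with integer residues. For distinct roots, the residues of $dp/F$ are proportional to $\rho_2-\rho_3$, $\rho_3-\rho_1$, $\rho_1-\rho_2$. This gives case 2.

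**Degree at least four: necessity.** Replacing $p$ by $p-c$ multiplies $K$ by $e^{cs}$, which does not affect (R) or (E). So we may assume
$$F=\kappa\,p^d+F_{d-2}\,p^{d-2}+\dots+F_0 .$$
Assume (b). The functions $K_0$ and $K_{-1}$ solve an equation $K''=c_1K'-c_0K$ whose coefficients are meromorphic in $\sigma$. Their Wronskian is $\sigma^{-1/m}$ times a nonvanishing holomorphic function of $\sigma$, so
$$c_1=-\frac1{m\,\sigma}+O(1).$$
Since $K'=-pK$ and $K''=(p^2-F)K$, we get
$$F(p)-p^2-c_1p-c_0=0. \tag{16}$$

Regard (16) as an equation of degree $d$ for $p$. The $m$ distinct branches $p_1,\dots,p_m$ of $p(\sigma)$ are roots of it, and they satisfy $p_i'=F(p_i)$. The remaining root is $p_0=-(p_1+\dots+p_m)$. It is single-valued and is $O(\tau^{-1})$, hence holomorphic in $\sigma$. So $\Delta=p_0'-F(p_0)$ is holomorphic as well.

Let $\pi_k=\sum_{i=0}^mp_i^k$. By Newton's identities, $\pi_0=d$, $\pi_1=0$, the $\pi_k$ with $k\le d-2$ are constant, and
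$$\pi_{d-1}=\frac{d-1}{\kappa}\,c_1+\mathrm{const}.$$
Differentiating the constant power sums and using (16), we obtain
$$\pi_{k+1}+c_1\pi_k+c_0\pi_{k-1}+p_0^{k-1}\Delta=0,\qquad1\le k\le d-2. \tag{17}$$
For $k=1$ this shows that $c_0$ is holomorphic. Then (16) with $p=p_0$ shows that $c_1p_0$ is holomorphic, so $p_0(0)=0$. Taking residues at $\sigma=0$ in (17) gives
$$\pi_k=0\quad(1\le k\le d-3),\qquad\pi_{d-2}=-\frac{d-1}{\kappa}. \tag{18}$$

If $d\ge5$, equation (17) with $k=d-3$ becomes $\pi_{d-2}+p_0^{d-4}\Delta=0$. At $\sigma=0$ this contradicts (18). Hence $d=4$.

For $d=4$ we have $\pi_2=-2(F_2-1)/\kappa$ and $\pi_3=3(c_1-F_1)/\kappa$. So (18) gives $F_2=5/2$, and (17) with $k=2$ reads $p_0\Delta=3F_1/\kappa$. Since $p_0(0)=0$, we get $F_1=0$ and $p_0\Delta\equiv0$.

At $\sigma=0$, equation (16) for $p_0$ and equation (17) for $k=1$ give
$$c_0(0)=F_0+\tfrac13\,p_0'(0),\qquad4\,c_0(0)+p_0'(0)-F_0=\frac3\kappa .$$
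Therefore $3F_0+\frac73\,p_0'(0)=3/\kappa$. If $p_0\equiv0$, then $F_0=1/\kappa$. If $\Delta\equiv0$, then $p_0'(0)=F_0$ and $F_0=9/(16\kappa)$. This gives case 3.

**The quartics: sufficiency.** Take $c=0$ and define $c_0,c_1$ by the following table. Equation (16) then holds identically. The last column is obtained by expanding $c_1'=F\,dc_1/dp$.

| $\varepsilon$ | $c_0$ | $c_1$ | $c_1'$ |
|---|---|---|---|
| $1$ | $\dfrac1\kappa$ | $\kappa p^3+\dfrac32\,p$ | $3c_1^2+\dfrac{3}{2\kappa}$ |
| $\dfrac9{16}$ | $\dfrac3{4\kappa}$ | $\kappa p^3+\dfrac32\,p-\dfrac{3}{16\kappa p}$ | $3c_1^2+\dfrac3\kappa$ |

In both cases $c_0$ is constant and $c_1$ is a nonconstant fractional linear function of some $e^{\mu s}$. Clearing the denominator in $K''=c_1K'-c_0K$ gives (E). ∎

**Example 3.** Additional symmetries exist for
$$F=p^3-p,\qquad F=(p^2+2)\big(p^2+\tfrac12\big),\qquad F=\big(p^2+\tfrac14\big)\big(p^2+\tfrac94\big).$$
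They do not exist for $F=p^3-p^2$, $F=p^3-1$ or $F=p^4$. For the last three equations the symmetry algebra is $\mathbb R[\partial]\ltimes\mathfrak a_\infty$, and every local recursion operator is a polynomial in $\nabla_t+\nabla_y$. ⋄

## 8 Cosymmetries

A *cosymmetry* is a solution of $\ell^*_{\mathcal E}(\psi)=0$ on $\mathcal E$. Taking adjoints in the first identity (7), we see that this equation is equivalent to the system
$$u_{xx}\psi=D_x\zeta,\qquad u_{xx}\zeta=(\nabla_t-2u_x)(u_{xx}\psi).$$
Eliminating $\psi$ gives $D_x(\nabla_t-u_x)\zeta=0$. For $\Psi=K\zeta$ this reads
$$\nabla_y\big(K^{-1}\nabla_t\Psi\big)=0. \tag{19}$$

A local Poisson operator in the sense of [10] is, in particular, a differential operator $\mathcal P$ in total derivatives such that $\ell_{\mathcal E}\circ\mathcal P$ is a left multiple of $\ell^*_{\mathcal E}$.

**Proposition 2.** *Let $K$ be nondegenerate; for equation* (1) *this means $\alpha\notin\{-1,0,1,\dots\}$. The cosymmetries are exactly*
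$$\psi=u_{xx}^{-1}D_x\big(K^{-1}\Psi\big),\qquad\Psi=\int K(t-y)\,g(t)\,dt+\Omega(y,f_0,f_1,\dots),$$
*with arbitrary $g$ and $\Omega$. Every operator $\mathcal P$ as above maps all cosymmetries into $\mathfrak b_\infty$. In particular, no local Poisson operator produces the time translation $u_t$.*

*Proof.* By Lemma 2(ii), equation (19) gives $\nabla_t\Psi=K\,g(t)$. Lemma 2(i) then gives the formula for $\Psi$.

On the cotangent covering take the fibre coordinates $\omega_k=\nabla_y^k\Psi$ and $\gamma_k=\nabla_t^k(K^{-1}\nabla_t\Psi)$. They satisfy $\nabla_t\omega_k=(-1)^kK^{(k)}\gamma_0$ and $\nabla_y\gamma_k=0$. The operator $\mathcal P$ corresponds to a solution $\Theta$ of (6) that is linear in these coordinates.

Write $K^{-1}\nabla_y\Theta=\sum X_k\gamma_k+\sum Z_k\omega_k$ and apply $\nabla_t$. The coefficients of the $\gamma_{k+1}$ give $X_k=0$, by descending induction. The remaining coefficients give $\nabla_tZ_k=0$ and $\sum(-1)^kZ_kK^{(k)}=0$. So $Z_k=0$ by nondegeneracy, and $\nabla_y\Theta=0$.

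Inspection of the highest $\omega_k$ and Lemma 2(ii) now give $\Theta=\sum h_k(t)\,\gamma_k$. On a cosymmetry $\gamma_0=g(t)$, so $\Theta$ is a function of $t$ alone. ∎

## 9 Conclusion

We have described the local symmetries and local recursion operators of the Calogero equation for every analytic nonlinearity. For the generalized Hunter–Saxton equation this settles the two questions left in [12]. The algebra $\mathfrak{gl}(\alpha+3)$ accounts for all higher symmetries and recursion operators unless $\alpha$ is an integer greater than $-2$, and at those values two families depending on arbitrary functions appear. In the whole family, additional symmetries correspond to kernels of Laplace or hypergeometric type. Among polynomial nonlinearities they occur only up to degree four.

Three questions are not treated here: a closed form for a basis of $\mathcal A$ in all resonant cases, the Poisson structures for degenerate kernels, and the analogue of Theorem 6 for rational $F$.
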